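# The exact key cost of authentication over noisy channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, El Gamal and Poor showed that, over a wiretap channel with positive secrecy capacity, a key of fixed size gives cheating probability tending to $1/|\mathcal K|$. For keys of positive rate, inner bounds were known under their security criterion, but no matching converse. For every discrete memoryless wiretap channel, we determine the key rate needed to authenticate one message with cheating probability $e^{-n\alpha}$. The formula is regularized in general and single-letter for several classes, including binary symmetric channels. It gives the threshold key rate for the ideal value $1/|\mathcal K|$, which can be far below the secrecy capacity. For many messages, we obtain the limiting key cost per message in single-letter form for every channel.

## 1. Model and previous results

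Alphabets are finite, logarithms are natural, and boldface denotes vectors of length $n$. Alice's input reaches Bob through a memoryless channel $W_Y$ of capacity $C$, and reaches Eve through a memoryless channel $W_Z$.

A *$J$-round scheme* uses one uniform key $K\in\mathcal K$ and independent uniform messages $M_1,\dots,M_J\in\mathcal M$, where $|\mathcal M|\ge2$. In round $j$, Alice encodes $(K,M_j)$ as $\mathbf X_j$. Bob maps $K$ and that round's received word to a message or to "reject". Both maps may be randomized and may depend on $j$. Let $\varepsilon$ be the largest per-round error probability in the absence of an attack.

Eve can deliver any word to Bob. Write $\mathbf Z^j=(\mathbf Z_1,\dots,\mathbf Z_j)$.

- In an *impersonation* she sees $\mathbf Z^{j-1}$ and wins if Bob accepts.
- In a *substitution* she sees $\mathbf Z^j$ and wins if Bob accepts a message other than $M_j$.

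Her optimal success probabilities are $P_{I,j}$ and $P_{S,j}$, and $P_D$ is the largest of them. An impersonation can be used as a substitution that ignores $\mathbf Z_j$, so

$$P_{S,j}\ge(1-1/|\mathcal M|)P_{I,j}\ge P_{I,j}/2. \tag{1}$$

For $R\ge0$ and $\alpha>0$, call $(R,\alpha,\kappa)$ *achievable* if there are schemes with $\varepsilon\to0$ and

$$|\mathcal M|\ge e^{nR-o(n)},\qquad P_D\le e^{-n\alpha+o(n)},\qquad |\mathcal K|\le e^{n\kappa+o(n)}.$$

Let $\kappa_J(R,\alpha)$ be the infimum of the achievable $\kappa$ for $J$ rounds. This is the problem of [1] in the formulation of [6], where $\kappa/J$ is called the key consumption rate.

**Previous results.**

- For noiseless channels and error-free schemes, $P_D\ge|\mathcal K|^{-1/(J+1)}$; see Simmons [2] and Maurer [3].
- Lai, El Gamal and Poor [1] obtained $P_D\to1/|\mathcal K|$ for fixed $|\mathcal K|$ and $J$ when the secrecy capacity is positive.
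- Chen, Jiang and Qin [4] authenticated polynomially many messages with one key, in a model with an additional noiseless channel.
- Gungor and Koksal [5] gave achievable exponents for keys of positive rate. The best inner bound we know is that of Perazzone, Graves, Yu and Blum [6]. It covers any fixed $J$ and combines a superposition wiretap code with Simmons' construction. They give no matching converse.
- Graves, Perazzone, Yu and Blum [7] found the exact region for a weaker, "typical" criterion, which disregards an event of vanishing probability. That criterion does not control the exponent of $P_D$.

## 2. New results

We need two functions of a rate $r\in[0,C]$. The first is the Csiszár–Körner equivocation function [10]:

$$C_s(r)=\max\{I(U;Y|Q)-I(U;Z|Q):\ Q-U-X-(Y,Z),\ I(U;Y)\ge r\}.$$

Thus $C_s(0)$ is the secrecy capacity. Replacing $U$ by $(Q,U)$, we always take $Q$ to be a function of $U$.

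The second concerns guessing. Put $g(L|\mathbf Z)=\sum_{\mathbf z}\max_lP(l,\mathbf z)$. A *code* has a uniform message $L$ with $N$ values, a stochastic encoder, a decoder for Bob, and no key. Let $S(r)$ be the largest $\sigma$ for which there are codes with vanishing error and

$$N\ge e^{nr-o(n)},\qquad g(L|\mathbf Z)\le e^{-n\sigma+o(n)}.$$

The set of attainable pairs $(r,\sigma)$ is closed, by a diagonal argument. Theorem 4 evaluates $S$.

**Theorem 1 (one message).** If $R+\alpha>C$, no key rate is achievable. Otherwise

$$\boxed{\ \kappa_1(R,\alpha)=\max\{\alpha,\ 2\alpha-S(R+\alpha)\}.\ }$$

**Theorem 2 (many messages).** Let $R+\alpha\le C$ and $\Delta=(\alpha-C_s(R+\alpha))^+$.

(a) There is a constant $c$, independent of $J$, such that

$$\alpha+J\Delta\ \le\ \kappa_J(R,\alpha)\ \le\ \min\big\{J\Delta+c\sqrt J,\ \ \alpha+J(\alpha-S(R+\alpha))^+\big\}.$$

In particular,

$$\boxed{\ \lim_{J\to\infty}\kappa_J(R,\alpha)/J=(\alpha-C_s(R+\alpha))^+.\ }$$

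(b) If $\alpha<C_s(R+\alpha)$, there are $\kappa<\infty$ and $\gamma>0$ such that $(R,\alpha,\kappa)$ is achievable with $J=\lfloor e^{\gamma n}\rfloor$ rounds.

**Theorem 3 (sharp form of the theorem of [1]).** Suppose $\frac1n\log|\mathcal K|\to\kappa\ge0$.

(a) Suppose $R+\kappa\le C$ and $\kappa<S(R+\kappa)$. Then there are $\gamma>0$ and schemes of message rate at least $R$, with $\varepsilon\to0$, such that for large $n$ and all $J\le e^{\gamma n}$,

$$\frac1{|\mathcal K|}\le P_D\le\frac{1+e^{-\gamma n}}{|\mathcal K|}.$$

The same encoder and decoder are used in every round.

(b) Suppose $\kappa>0$. If one-round schemes of message rate at least $R$ have $\varepsilon\to0$ and $P_D\le|\mathcal K|^{-1+o(1)}$, then $R+\kappa\le C$ and $\kappa\le S(R+\kappa)$.

To state the last theorem, call a channel $V$ into Eve's alphabet a *test channel* if it vanishes wherever $W_Z(z|x)=0$. A subscript $V$ means that $Z$ is generated by $V$.

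A *chain* consists of variables $U_0,\dots,U_s=U$ and $X$, where $U_0$ is constant, each $U_i$ is a function of the next, and $U-X-Y$ is Markov. For $0<\rho\le1$, put

$$E_\rho=\min_{V(z|u,x)}\Big\{D(V\|W_Z|P_{UX})+\rho\max_{0\le i\le s}\big[I(U;Y|U_i)-I_V(U;Z|U_i)\big]\Big\}. \tag{2}$$

The term $i=s$ is zero. Let $D_b$ denote binary relative entropy.

**Theorem 4 (the function $S$).** Let $0\le r\le C$.

(a) For every channel pair,

$$S(r)=\lim_{\eta\downarrow0}\ \sup\ \frac1n\Big[I(U;\mathbf Y)-\log\sum_{\mathbf z}\max_uP(\mathbf z|u)\Big].$$

The supremum is over $n\ge1$ and $U-\mathbf X-(\mathbf Y,\mathbf Z)$ with $I(U;\mathbf Y)\ge n(r-\eta)$.

(b) Every chain with $I(U;Y)\ge r$ gives $S(r)\ge E_1$. Conversely,

$$S(r)\le\sup_{P_X}\ \inf_{V(z|x)}\ \max_{Q,U}\ \big\{D(V\|W_Z|P_X)+I(U;Y|Q)-I_V(U;Z|Q)\big\}, \tag{3}$$

where $P_X$ satisfies $I(X;Y)\ge r$, and $Q-U-X-(Y,Z)$ satisfies $I(U;Y)\ge r$.

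(c) We have $S(r)\le C_s(r)$, and $S(r)>0$ if and only if $C_s(r)>0$.

(d) The bounds in (b) coincide in the following cases.

| Channels | $S(r)$ |
|---|---|
| $W_Y$ deterministic, $W_Z$ arbitrary | $\sup_{P_X:H(Y)\ge r}\min_V\{D(V\Vert W_Z\mid P_X)+H_V(Y\mid Z)\}$ |
| $W_Z$ deterministic, $W_Y$ arbitrary | $C_s(r)$ |
| $d$-ary symmetric, error probabilities $p<q\le1-1/d$ | $D_b(p\Vert q)$ |
| $d$-ary erasure, erasure probabilities $p<q<1$ | $\min_{p\le v\le q}\{D_b(v\Vert q)+(v-p)\log d\}$ |

In the last two rows, $p$ belongs to Bob and $q$ to Eve.

**Example.** Take binary symmetric channels with $p=0.05$ and $q=0.25$. In bits, $C\approx0.714$, $C_s\approx0.525$ and $S\approx0.208$.

- The ideal value $1/|\mathcal K|$ is attainable below key rate $0.208$ and unattainable above it.
- For $R=0.2$ and $\alpha=0.5$, one message needs key rate $0.792$.
- The excess $0.292$ over $\alpha$ is not paid again for each message. A key of $O(n)$ bits serves exponentially many messages at the same $R$ and $\alpha$.

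**What is new.** Theorem 1 is an exact characterization under the standard criterion, where [6] has an inner bound. Theorem 2 determines the many-round limit of the region of [6] for all channels. Theorem 3 extends both theorems of [1] to exponentially large keys and exponentially many messages, up to a sharp threshold. The converse (3) is what makes the formulas in Theorem 4(d) exact.

Two ingredients are close to earlier work. The lower bound in Theorem 2(a) is a Shannon-type converse of the kind proved in [7]; the new point is that it is attained to first order under the standard criterion. Achievable guessing exponents like (2), with one or two layers, appear in [6], [8] and [9]. We prove the versions we need.

**What is not settled.** We do not have a single-letter formula for $S$ for every channel pair. For fixed $J\ge2$, Theorem 2 gives $\kappa_J$ exactly when $\alpha\le S(R+\alpha)$ or $S(R+\alpha)=C_s(R+\alpha)$, and otherwise only within $O(\sqrt J)$.

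## 3. Tools

Only the two marginal channels matter, so we take $Y$ and $Z$ independent given $X$. By Fano's inequality, all reliably decoded message sets below have logarithmic size $O(n)$.

**Single-letterization (Csiszár and Körner [10]).** Suppose $(F,L)-\mathbf X-(\mathbf Y,\mathbf Z)$ with memoryless channels. Let $T$ be an independent uniform coordinate. Set

$$Q=(T,F,Y_1^{T-1},Z_{T+1}^n),\qquad U=(Q,L),\qquad (X,Y,Z)=(X_T,Y_T,Z_T).$$

Then $Q-U-X-(Y,Z)$, and

$$\begin{aligned}I(L;\mathbf Y|F)&\le nI(U;Y),\\ I(L;\mathbf Y|F)-I(L;\mathbf Z|F)&=n\,[I(U;Y|Q)-I(U;Z|Q)].\end{aligned} \tag{4}$$

The support lemma bounds the alphabets of $Q$ and $U$ while preserving $P_X$, $I(U;Y)$ and the last difference. Hence the set of these triples is compact.

**A variational formula.** For a code with joint law $P$ on $(L,\mathbf X,\mathbf Z)$, and for $0<\rho\le1$, put $\beta=1/(1-\rho)$ and

$$G_\rho=\sum_{\mathbf z}\Big(\sum_lP(l,\mathbf z)^\beta\Big)^{1/\beta},\qquad G_1=g(L|\mathbf Z).$$

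Then

$$-\log G_\rho=\min_{\tilde P}\big\{D(\tilde P\|P)+\rho H_{\tilde P}(L|\mathbf Z)\big\}. \tag{5}$$

Indeed, it is optimal to keep the conditional law of $\mathbf X$ given $(L,\mathbf Z)$. The negative of the objective is then

$$\mathbb E_{\tilde P}\log P(L,\mathbf Z)+(1-\rho)H_{\tilde P}(L|\mathbf Z)+H_{\tilde P}(\mathbf Z).$$

Maximizing by Gibbs' variational principle, first over $\tilde P_{L|\mathbf Z}$ and then over $\tilde P_{\mathbf Z}$, gives $\log G_\rho$. Our use of (5) follows the change-of-channel idea of Dueck and Körner [11].

**Two moment bounds.** Let $\Sigma=\sum_i\xi_i$ have mean $\mu$, where the $\xi_i\in[0,w]$ are independent. For $0<\lambda\le1$ and $B\ge1$,

$$\mathbb E\Big(\Sigma-(1+\lambda)\mu-\frac w\lambda\log B\Big)^+\le\frac{w}{\lambda B}. \tag{6}$$

To see this, assume $w>0$. Convexity gives $\mathbb Ee^{\lambda\Sigma/w}\le e^{(e^\lambda-1)\mu/w}\le e^{\lambda(1+\lambda)\mu/w}$. So $\Pr[\Sigma>(1+\lambda)\mu+wt/\lambda]\le e^{-t}$, and we integrate over $t\ge\log B$.

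For $1<\beta\le2$, subadditivity and concavity of $x^{\beta-1}$ give

$$\mathbb E\Sigma^\beta\le\sum_i\mathbb E\big[\xi_i\big(\xi_i^{\beta-1}+(\Sigma-\xi_i)^{\beta-1}\big)\big]\le\sum_i\mathbb E\xi_i^\beta+\mu^\beta. \tag{7}$$

## 4. The guessing exponent

**Lemma 5.** For every chain and every $0<\rho\le1$, there are codes with vanishing error, rate tending to $I(U;Y)$, and $G_\rho\le e^{-nE_\rho+o(n)}$.

*Proof.* Fix $\eta\in(0,1)$ and joint types $P_n\to P_{UX}$. Let $L=(L_1,\dots,L_s)$, where $L_i$ takes

$$N_i=\big\lceil e^{n(1-\eta)I(U_i;Y|U_{i-1})}\big\rceil$$

values, and write $L^i=(L_1,\dots,L_i)$.

Use a constant-composition superposition code. Draw each $\mathbf u_i(l^i)$ independently and uniformly from the conditional type class, prescribed by $P_n$, given $\mathbf u_{i-1}(l^{i-1})$. To send $l$, draw $\mathbf X$ uniformly from the conditional type class given $\mathbf u(l)=\mathbf u_s(l)$. Let $\tau$ be the size of this last class.

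*Reliability.* Bob decodes by joint typicality. The true word is typical with $\mathbf Y$ with probability tending to one.

Consider a message whose first wrong index is $i+1$. Given $\mathbf u_i$, its word is uniform on a conditional type class and independent of $\mathbf Y$. It is therefore typical with $\mathbf Y$ with probability at most $e^{-n(I(U;Y|U_i)-\eta')}$, where $\eta'$ is as small as we wish. There are at most $2^se^{n(1-\eta)I(U;Y|U_i)}$ such messages, and none if $I(U;Y|U_i)=0$. Hence some sequence of codebooks has vanishing error.

*Secrecy.* The following bound holds for every codebook. Take $\tilde P\ll P$ and compute entropies under $\tilde P$. A uniformly chosen coordinate of $(\mathbf u(L),\mathbf X,\mathbf Z)$ has law $P_n\times V$ for a test channel $V$. Denote it by $(\bar U,\bar X,\bar Z)$, and let $\bar U_i$ be the corresponding functions of $\bar U$.

Put $a=\log N-H(L)\ge0$. Then

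$$D(\tilde P\|P)=a+\log\tau-H(\mathbf Z|L)-H(\mathbf X|\mathbf Z,L)-n\,\mathbb E\log W_Z(\bar Z|\bar X).$$

For each $i$,

$$H(L|\mathbf Z)\ge H(L|\mathbf Z,L^i)\ge\sum_{j>i}\log N_j-a-H(\mathbf Z|L^i)+H(\mathbf Z|L).$$

Add $\rho$ times this inequality to the preceding identity, and drop $(1-\rho)a\ge0$. The remaining entropies have coefficients $-\rho$, $-(1-\rho)$ and $-1$, so we may substitute the upper bounds

$$H(\mathbf Z|L^i)\le nH(\bar Z|\bar U_i),\quad H(\mathbf Z|L)\le nH(\bar Z|\bar U),\quad H(\mathbf X|\mathbf Z,L)\le nH(\bar X|\bar Z,\bar U).$$

Also $\log\tau\ge nH(\bar X|\bar U)-O(\log n)$. We obtain

$$\frac{D(\tilde P\|P)+\rho H(L|\mathbf Z)}n\ge D(V\|W_Z|P_n)+\rho\big[(1-\eta)I(U;Y|U_i)-I(\bar U;\bar Z|\bar U_i)\big]-O\Big(\frac{\log n}n\Big).$$

The same $V$ serves for all $i$. The main terms are uniformly continuous in $(P_n,V)$, because test channels form a compact set on which the divergence is finite. Apply (5) and let $\eta\to0$ slowly. ∎

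**Lemma 6.** For each $r\le C$ there is $b<\infty$ with the following property. For every $0<\rho\le\frac12$, there are codes of rate at least $r$, with vanishing error and

$$G_\rho\le\exp\{-n\rho\,(C_s(r)-b\rho)+o(n)\}.$$

*Proof.* Apply Lemma 5 with $(U_1,U_2)=(Q,U)$ attaining $C_s(r)$. Let

$$\imath=\log\frac{P_{Z|U}(Z|U)}{P_{Z|Q}(Z|Q)},$$

and let $b$ be the maximum of $\imath^2$ on the support of $P_{UZ}$.

For a test channel $V$, put $D'=D(V_{Z|U}\|P_{Z|U}|P_U)$. Then $D'\le D(V\|W_Z|P_{UX})$ and $I_V(U;Z|Q)\le D'+\mathbb E_V\imath$. Gibbs' principle and Hoeffding's lemma give

$$\begin{aligned}D(V\|W_Z|P_{UX})-\rho I_V(U;Z|Q)&\ge(1-\rho)D'-\rho\,\mathbb E_V\imath\\&\ge-(1-\rho)\log\mathbb E_Pe^{\rho\imath/(1-\rho)}\\&\ge-\rho I(U;Z|Q)-b\rho^2.\end{aligned}$$

The term $i=1$ in (2) now gives $E_\rho\ge\rho C_s(r)-b\rho^2$. ∎

### Proof of Theorem 4

**(a)** For any code, $g(L|\mathbf Z)=N^{-1}\sum_{\mathbf z}\max_lP(\mathbf z|l)$. Taking $U=L$ and using Fano's inequality proves "$\le$".

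Conversely, fix $n$ and $U$. Use the channel $U\to\mathbf Y$ a total of $t$ times, with a reliable code of size $e^{tI(U;\mathbf Y)-o(t)}$. For this code, the sum over Eve's outputs of the largest likelihood is at most $(\sum_{\mathbf z}\max_uP(\mathbf z|u))^t$. Other blocklengths are reached by padding with fixed symbols. Closedness of the set of attainable pairs proves "$\ge$".

**(b)** The lower bound is Lemma 5 with $\rho=1$.

For the upper bound, take codes attaining $S(r)$. Pass to a subsequence on which the coordinate-averaged input laws $\bar P_n$ converge to some $P_X$. Fix a test channel $V(z|x)$. In (5), let $\tilde P$ be the law obtained by replacing $W_Z$ with $V$. By Fano's inequality,

$$\begin{aligned}-\log g(L|\mathbf Z)&\le nD(V\|W_Z|\bar P_n)+H_V(L|\mathbf Z)\\&=nD(V\|W_Z|\bar P_n)+I(L;\mathbf Y)-I_V(L;\mathbf Z)+o(n),\end{aligned}$$

and $I(L;\mathbf Y)\ge nr-o(n)$. Apply (4) and compactness to the pair $(W_Y,V)$. Since $P_X$ was chosen before $V$, this proves (3).

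**(c)** Taking $V=W_Z$ in (3) gives $S(r)\le C_s(r)$.

Suppose $C_s(r)>0$, and use an optimal $(Q,U)$ as the chain. The objective in (2) is positive when its divergence term is positive. When that term vanishes, the objective is at least $C_s(r)$. By compactness, $E_1>0$.

**(d)** If $Y$ is a function of $X$, take $s=1$ and $U=Y$ for the lower bound. For the upper bound, use

$$I(U;Y|Q)-I_V(U;Z|Q)\le I_V(U;Y|Z,Q)\le H_V(Y|Z).$$

If $W_Z$ is deterministic, it is the only test channel. An optimal $(Q,U)$ then gives $E_1\ge C_s(r)$.

For symmetric and erasure channels, take $s=1$ and $U=X$ uniform, so that $I(U;Y)=C$. Writing $D=D(V\|W_Z|P_X)$, the objective in (2) is

$$\max\{D,\ D+C-I_V(X;Z)\}.$$

This is convex in $V$, because $D-I_V(X;Z)=-H_V(Z)-\mathbb E_V\log W_Z(Z|X)$. It is also invariant under simultaneous permutations of the $d$ input and output symbols. So the minimum is attained at a symmetric channel, or respectively an erasure channel, with some parameter $v$.

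In the symmetric case, put $H_d(v)=-v\log\frac v{d-1}-(1-v)\log(1-v)$. The objective is

$$D_b(v\|q)+(H_d(v)-H_d(p))^+.$$

For $v\le p$, the first term is at least $D_b(p\|q)$. For $v\ge p$, note that

$$D_b(v\|q)+H_d(v)=v\log\frac{d-1}q+(1-v)\log\frac1{1-q}$$

is nondecreasing in $v$, since $q\le1-1/d$. The objective is therefore again at least $D_b(p\|q)$. Taking $V=W_Y$ in (3) gives the matching upper bound.

In the erasure case the objective is $D_b(v\|q)+(v-p)^+\log d$, which is minimized in $[p,q]$. In (3), take $V$ to be the erasure channel with parameter $v\in[p,q]$. Then

$$I(U;Y|Q)-I_V(U;Z|Q)=(v-p)I(U;X|Q)\le(v-p)\log d,$$

and the bounds match. ∎

## 5. Converses for authentication

Fix $J$ and schemes achieving $(R,\alpha,\kappa)$. Put

$$\delta=\max\{P_D,e^{-n\alpha}\}=e^{-n\alpha+o(n)}.$$

Let $\mathcal G$ be the set of keys whose error probability in round $J$ is at most $1/4$. Then $\pi:=\Pr[K\in\mathcal G]\ge1-4\varepsilon$. We claim that

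$$\sum_{\mathbf z^J}\max_{k\in\mathcal G}P(k,\mathbf z^J)\le4\delta. \tag{8}$$

Eve guesses the maximizing key $k\in\mathcal G$, draws a fresh uniform message $M'$, and simulates Bob's received word for $(k,M')$. Given a correct guess and any value of $M_J$, Bob outputs $M'\ne M_J$ with probability at least $1-\frac14-\frac1{|\mathcal M|}\ge\frac14$. This proves (8).

### 5.1 The bounds $R+\alpha\le C$ and $\kappa\ge\alpha+J\Delta$

Fix a round $j$, and put $F=\mathbf Z^{j-1}$ and $L=(K,M_j)$.

Eve can impersonate by sampling from $P_{\mathbf Y_j|F}$. Thus Bob accepts with probability at most $\delta$ when $K$ and $\mathbf Y_j$ are made conditionally independent given $F$. Under the true law he accepts with probability at least $1-\varepsilon$. As in [3], data processing gives

$$I(K;\mathbf Y_j|F)\ge(1-\varepsilon)\log(1/\delta)-\log2=n\alpha-o(n).$$

Fano's inequality gives $I(M_j;\mathbf Y_j|K,F)\ge\log|\mathcal M|-o(n)$, while $I(M_j;\mathbf Z_j|K,F)\le\log|\mathcal M|$. Hence

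$$\begin{aligned}I(L;\mathbf Y_j|F)&\ge n(R+\alpha)-o(n),\\ I(L;\mathbf Y_j|F)-I(L;\mathbf Z_j|F)&\ge n\alpha-I(K;\mathbf Z_j|F)-o(n).\end{aligned}$$

By (4) and compactness, $R+\alpha\le C$, and the left side of the second line is at most $nC_s(R+\alpha)+o(n)$. Since mutual information is nonnegative,

$$I(K;\mathbf Z_j|\mathbf Z^{j-1})\ge n\Delta-o(n).$$

Conditional entropy is at least minus the logarithm of the guessing probability. So (8) gives

$$H(K|\mathbf Z^J)\ge\pi H(K|\mathbf Z^J,K\in\mathcal G)\ge\pi\log\frac\pi{4\delta}=n\alpha-o(n).$$

The chain rule now yields $\log|\mathcal K|\ge n(\alpha+J\Delta)-o(n)$.

### 5.2 The bound $\kappa\ge2\alpha-S(R+\alpha)$

Let $J=1$. We turn the authentication scheme into a keyless code. The idea is that security against impersonation lets Bob identify the key within a random subset of almost $1/\delta$ keys.

Take $n$ large enough that $\varepsilon\le1/8$, so $|\mathcal G|\ge|\mathcal K|/2$. Let $\mathcal A(\mathbf y)$ be the set of keys under which Bob accepts $\mathbf y$ with probability at least $1/2$. Since $P_{I,1}\le\delta$,

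$$|\mathcal A(\mathbf y)|\le2\delta|\mathcal K|\qquad\text{for every }\mathbf y.$$

Draw $B=\lceil1/(n\delta)\rceil$ keys $k_1,\dots,k_B$ independently and uniformly from $\mathcal G$. The new code has messages $(i,m)$, encoded as the scheme encodes $(k_i,m)$. Its decoder looks for a unique $i$ with $k_i\in\mathcal A(\mathbf Y)$, and then runs Bob's decoder with key $k_i$.

The average error over keys in $\mathcal G$ is at most $\varepsilon$. Averaging over the draw, we have three error events:

- The true key lies outside $\mathcal A(\mathbf Y)$. This has probability at most $2\varepsilon$.
- Another index has its key in $\mathcal A(\mathbf Y)$. This has probability at most $4\delta(B-1)\le4/n$.
- Bob's decoder errs with the true key. This has probability at most $\varepsilon$.

So some draw has error at most $3\varepsilon+4/n$. The code has $B|\mathcal M|\ge e^{n(R+\alpha)-o(n)}$ messages.

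Guessing $(i,m)$ requires guessing $i$. Therefore, for every draw, (8) gives

$$g(L|\mathbf Z)\le\frac1B\sum_{\mathbf z}\max_{k\in\mathcal G}P(\mathbf z|k)\le\frac{4\delta|\mathcal K|}B\le4n\delta^2|\mathcal K|.$$

Hence $S(R+\alpha)\ge2\alpha-\kappa$. Together with Section 5.1, this proves the converse of Theorem 1. Setting $\alpha=\kappa$ proves Theorem 3(b).

## 6. Constructions

Start with a code having $N_0$ messages and error $\varepsilon_0$, and fix a positive integer $A\le N_0/4$. Put $|\mathcal M|=\lfloor N_0/(2A)\rfloor\ge2$, and keep the $N=A|\mathcal M|$ messages with the smallest error probabilities.

Since $N_0/4\le N\le N_0/2$, each kept message has error at most $2\varepsilon_0$, and each $G_\rho$ grows by a factor of at most $4$. Label the kept messages by $\mathcal M\times\mathbb Z_A$, and make the decoder always output a label. From now on, $P(l,\mathbf z)$ and $G_\rho$ refer to this trimmed code.

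Choose tag functions $h_j:\mathcal K\times\mathcal M\to\mathbb Z_A$. In round $j$, Alice sends the label $(M_j,h_j(K,M_j))$. Bob decodes a label $(m,t)$ and accepts $m$ if $t=h_j(K,m)$. For every choice of tags, $\varepsilon\le2\varepsilon_0$, and Eve's channel from the key is

$$P_j(\mathbf z|k)=A\sum_mP\big((m,h_j(k,m)),\mathbf z\big). \tag{9}$$

The first lemma says that, with random tags, Eve can do little better than guess the tag or guess the whole key.

**Lemma 7.** If all values $h_j(k,m)$ are independent and uniform, then for each $j\le J$,

$$\mathbb EP_{S,j}\le\frac2A+(1+\log N)\,\mathbb E\,g(K|\mathbf Z^J).$$

*Proof.* Fix $\mathbf z^j$, and define

$$a_k=\Pr[K=k,\mathbf Z^j=\mathbf z^j],\qquad a_k^m=\Pr[K=k,\mathbf Z^j=\mathbf z^j,M_j\ne m].$$

Forging the label $(m,t)$ on this observation contributes

$$\Sigma_{m,t}=\sum_ka_k^m\,\mathbf 1\{h_j(k,m)=t\}$$

to Eve's success probability. Label decoding does not use the key, so $P_{S,j}\le\sum_{\mathbf z^j}\max_{m,t}\Sigma_{m,t}$.

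Put $\mu=\sum_ka_k/A$ and $w=\max_ka_k$. Define $\mu^m\le\mu$ and $w^m\le w$ in the same way from the $a_k^m$. Then

$$\max_{m,t}\Sigma_{m,t}\le2\mu+w\log N+\sum_{m,t}\big(\Sigma_{m,t}-2\mu^m-w^m\log N\big)^+.$$

The numbers $a_k^m$ do not depend on the values $h_j(\cdot,m)$. Condition on all other tag values, and apply (6) with $\lambda=1$ and $B=N$. Each term of the last sum has expectation at most $\mathbb Ew^m/N$, so the sum has expectation at most $\mathbb Ew$.

Finally, $\sum_{\mathbf z^j}\mu=1/A$ and $\sum_{\mathbf z^j}w=g(K|\mathbf Z^j)\le g(K|\mathbf Z^J)$. ∎

Next we bound the probability of guessing the key. Put $\Lambda_j=\sum_{\mathbf z}\max_kP_j(\mathbf z|k)$. Rounds are independent given the key, so

$$g(K|\mathbf Z^J)\le|\mathcal K|^{-1}\prod_{j=1}^J\Lambda_j. \tag{10}$$

**Lemma 8.** (i) Suppose that, for each fixed $k$, the values $h_j(k,m)$, $m\in\mathcal M$, are independent and uniform. Then for $0<\lambda\le1$,

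$$\mathbb E\Lambda_j\le1+\lambda+\lambda^{-1}(1+\log|\mathcal K|)\,AG_1.$$

(ii) If all tag values are independent and uniform, then for $0<\rho\le\frac12$,

$$\mathbb E\,g(K|\mathbf Z^J)\le|\mathcal K|^{-\rho}(1+A^\rho G_\rho)^J.$$

*Proof.* For fixed $k$ and $\mathbf z$, expression (9) is a sum of independent terms with total mean $P(\mathbf z)$. Each term lies in $[0,w_{\mathbf z}]$, where $w_{\mathbf z}=A\max_lP(l,\mathbf z)$.

Apply (6) with $B=|\mathcal K|$ and sum the excesses over $k$. This gives

$$\mathbb E\max_kP_j(\mathbf z|k)\le(1+\lambda)P(\mathbf z)+\lambda^{-1}(1+\log|\mathcal K|)w_{\mathbf z}.$$

Summing over $\mathbf z$ proves (i).

Part (ii) is a resolvability estimate in the style of Hayashi [12]. Let $\beta=1/(1-\rho)\le2$. The moment $\phi(\mathbf z)=\mathbb E[P_j(\mathbf z|k)^\beta]$ does not depend on $j$ or $k$. By (7),

$$\phi(\mathbf z)\le P(\mathbf z)^\beta+A^{\beta-1}\sum_lP(l,\mathbf z)^\beta.$$

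Hence $\sum_{\mathbf z}\phi(\mathbf z)^{1/\beta}\le1+A^\rho G_\rho$. Bound the maximum over keys by the $\ell_\beta$ norm, then use Jensen's inequality and the independence of $h_1,\dots,h_J$:

$$\mathbb E\,g(K|\mathbf Z^J)\le\frac1{|\mathcal K|}\sum_{\mathbf z^J}\Big(|\mathcal K|\prod_j\phi(\mathbf z_j)\Big)^{1/\beta}=|\mathcal K|^{-\rho}\Big(\sum_{\mathbf z}\phi(\mathbf z)^{1/\beta}\Big)^J.\qquad∎$$

### Achievability in Theorems 1 and 2

Put $r=R+\alpha\le C$. Given codes of rate at least $r$, take

$$A=\min\{\lfloor e^{n\alpha}\rfloor,\lfloor N_0/4\rfloor\},\qquad|\mathcal K|=\lceil e^{n\kappa}\rceil.$$

Then $A=e^{n\alpha-o(n)}$ and $|\mathcal M|\ge e^{nR-o(n)}$. Use independent uniform tags.

For fixed $J$, it is enough to prove

$$\mathbb E\,g(K|\mathbf Z^J)\le e^{-n\alpha+o(n)}. \tag{11}$$

Indeed, Lemma 7 then gives tags with $\sum_jP_{S,j}\le Je^{-n\alpha+o(n)}$, and (1) handles impersonation.

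*First bound.* Use codes attaining $S(r)$. By (10), independence of the $h_j$, and Lemma 8(i) with $\lambda=1$,

$$\mathbb E\,g(K|\mathbf Z^J)\le\exp\{-n[\kappa-J(\alpha-S(r))^+]+o(n)\}.$$

So $\kappa=\alpha+J(\alpha-S(r))^+$ is achievable. The case $J=1$ completes the proof of Theorem 1.

*Second bound.* Use the codes of Lemma 6. By Lemma 8(ii), condition (11) holds for

$$\kappa=\frac\alpha\rho+J\,(\alpha-C_s(r)+b\rho)^+.$$

With $\rho=1/(2\sqrt J)$, this is at most $J\Delta+(2\alpha+b/2)\sqrt J$. This completes the proof of Theorem 2(a).

*Exponentially many rounds.* Suppose $\alpha<C_s(r)$. Fix $\rho\in(0,\frac12]$ with $\theta=\rho(C_s(r)-b\rho-\alpha)>0$. Take $\kappa=\alpha/\rho$ and $J=\lfloor e^{n\theta/2}\rfloor$, and generate tags for $2J$ rounds.

Since $A^\rho G_\rho\le e^{-n\theta+o(n)}$, we have $(1+A^\rho G_\rho)^{2J}\to1$. By Lemmas 7 and 8(ii), some choice of tags makes the average of $P_{S,j}$ over the $2J$ rounds at most $e^{-n\alpha+o(n)}$.

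Keep, in their original order, the $J$ rounds with the smallest $P_{S,j}$. Each has $P_{S,j}$ at most twice the average. Deleting the other rounds only removes observations from Eve. With (1), this proves Theorem 2(b). ∎

### Proof of Theorem 3(a)

Use codes attaining $S(R+\kappa)$, and put $\theta=S(R+\kappa)-\kappa>0$. Take $A=|\mathcal K|$ and identify $\mathcal K$ with $\mathbb Z_A$. A code with $N_0$ messages has guessing probability at least $1/N_0$, so $A\le N_0/4$ for large $n$. The message rate is at least $R$, and $AG_1\le e^{-n\theta+o(n)}$.

In every round, use the same tag function

$$h(k,m)=k+\psi(m),$$

where the $\psi(m)$ are independent and uniform on $\mathbb Z_A$. By Lemma 8(i) with $\lambda=e^{-n\theta/2}$, some fixed $\psi$ gives

$$\Lambda_j=\Lambda\le1+e^{-n\theta/2+o(n)}.$$

Each label $(m,t)$ is accepted by exactly one key, namely $t-\psi(m)$. Thus $P_{I,1}=1/|\mathcal K|$, and every successful attack yields a correct guess of the key. By (10),

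$$\frac1{|\mathcal K|}\le P_D\le g(K|\mathbf Z^J)\le\frac{\Lambda^J}{|\mathcal K|}.$$

For $\gamma=\theta/5$, $J\le e^{\gamma n}$ and large $n$, we have $\Lambda^J\le1+e^{-\gamma n}$. ∎
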